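\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[$2$-groups with a unique regular orbit]{A short construction of linear $2$-groups with a unique regular orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20D15; Secondary 20C20, 20B35}
\keywords{Regular orbit, Sylow $2$-subgroup, monomial group, Fermat prime}

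\begin{abstract}
Let $q$ be a Fermat prime and let $P_m$ be a Sylow $2$-subgroup of $\GL_{2^{m-1}}(q)$, with largest orbit size $2^{x_m}$ on the natural module. Keller and Riedl proved that some irreducible subgroup of $P_m$ of order $2^{x_m}$ has exactly one regular orbit. We give a short self-contained proof. The subgroup is defined by one linear congruence for each block of coordinates, and the uniqueness of its regular orbit comes from the fact that exactly one of the numbers $2^{j-1}-1$, $2^{j-1}$, $2^{j-1}+1$ is even for $j\ge2$. Changing the coefficients of the congruences also answers two questions of Keller and Riedl: whenever $P_m$ has three largest orbits, any one of them can be prescribed as the regular orbit.
\end{abstract}

\maketitle

\section{Introduction}

A linear group may have many regular orbits or none, and it is natural to ask when it has just one. Keller and Riedl studied this question for irreducible $p$-groups, in \cite{KR1} for odd $p$ and in \cite{KR2} for $p=2$. For $p=2$ they showed that every nontrivial example lies in a Sylow $2$-subgroup $P_m$ of $\GL(V_m)$, where $V_m$ is a space of dimension $2^{m-1}$ over $\F_q$ and $q$ is a Fermat prime. The order of such a group is at most the largest orbit size $2^{x_m}$ of $P_m$ on $V_m$. Their main theorem \cite[Theorem~C]{KR2} says that this bound is always attained. The purpose of this paper is to give a simpler proof of that theorem.

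If $(q,m)=(3,1)$, then $x_1=1$ and the group $P_1=\{\pm1\}$ itself attains the bound. In all other cases we define a field $\K$ and integers $n$ and $k$ by
\[
(\K,n,k)=\begin{cases}(\F_q,\ \log_2(q-1),\ m-1),& q\ge5,\\ (\F_9,\ 3,\ m-2),& q=3.\end{cases}
\]
Thus $|\K^\times|=2^n\ge4$, and $V_m$ is $\K^{2^k}$ viewed over $\F_q$. For $k\ge n+2$, three orbits $\cO^-$, $\cO^0$, $\cO^+$ of $P_m$ are defined in Section~\ref{sec:prelim}. They are all the largest orbits \cite[Theorem~4.5]{KR2}, although we shall not need this fact.

\begin{mainthm}\label{thmA}
For every Fermat prime $q$ and every $m\ge1$, there is an irreducible subgroup $T\le P_m$ with $|T|=2^{x_m}$ and with exactly one regular orbit on $V_m$. For $k\ge n+2$ one can take this orbit to be $\cO^0$. Moreover, if $(q,m)\ne(3,1)$, then
\[
x_m=n2^k+\begin{cases}0,& k\le n,\\ 1,& k=n+1,\\ 3\cdot2^{k-n-2}-1,& k\ge n+2.\end{cases}
\]
\end{mainthm}

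This contains \cite[Theorem~C]{KR2}, where $\cO^0$ is obtained for $k\ge n+3$, and the formula for $x_m$ from \cite[Theorem~B]{KR2}. The additional case $k=n+2$ answers \cite[Question~9.2]{KR2}. With a little more work the same construction answers \cite[Question~9.1]{KR2} and extends \cite[Theorem~E]{KR2} from $k\in\{n+2,n+3\}$ to all $k\ge n+2$.

\begin{mainthm}\label{thmB}
Let $k\ge n+2$ and $\delta\in\{-,0,+\}$. Then some irreducible subgroup of $P_m$ of order $2^{x_m}$ has $\cO^\delta$ as its only regular orbit.
\end{mainthm}

\medskip
\noindent\textit{Methods.} The proof in \cite{KR2} first classifies the largest orbits of $P_m$. It then uses separate constructions for $k<n$, for $n\le k\le n+2$ and for $k\ge n+3$. In the last range it puts an independent copy of a Singer-type group $\Sigma$ on each block of $2^n$ coordinates, and permutes the blocks by a group built from a recursion of fibre products that carries two auxiliary homomorphisms along.

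We use one family of groups for all $k$, and we permute the blocks simply by $C_4\wr C_2\wr\dots\wr C_2$ when $k\ge n+2$. This group has three regular orbits on sets of blocks. To exclude two of them we make the blocks depend on one another. An element that multiplies block $\beta$ by a diagonal matrix $d_\beta$ and rotates it by $i_\beta$ steps is required to satisfy
\[
\det d_\beta=\zeta^{\,i_\beta+\sum_\gamma i_\gamma},\qquad\text{where }\langle\zeta\rangle=\K^\times.
\]
A vector in a regular orbit must then have an even number of blocks free of zeros. The regular orbits are found directly, so a counting bound replaces the classification of the largest orbits, and no fibre product recursion is needed.

Several ingredients are due to Keller and Riedl. The blocks, the sets $Y_j^\delta$ and the use of diagonal matrices to prove irreducibility come from \cite{KR2}. Our group $T(I)$ is the group of \cite[Proposition~5.1]{KR2} for $k<n$, and is a wreath product with base factors $\Sigma$ for $k\ge n$. For odd $p$, vectors are sorted by their zero-free blocks in \cite[Section~2]{KR1}, and regular orbits are detected by invertible matrices in the non-existence proof of \cite[Theorem~E]{KR1}. Proposition~\ref{prop:main} is a criterion of the same kind for $p=2$. The wreath product argument in Lemma~\ref{lem:G} is standard; compare \cite{Ch}. No result of these papers is assumed below.

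\medskip
\noindent\textit{Organisation.} Section~\ref{sec:prelim} fixes notation and bounds the orbit sizes, and Section~\ref{sec:A} proves Theorem~\ref{thmA}. Section~\ref{sec:B}, which is not needed for Theorem~\ref{thmA}, proves Theorem~\ref{thmB}. We close with a question in Section~\ref{sec:open}.

\section{Notation and preliminaries}\label{sec:prelim}

Actions are written on the right, and $C_G(v)$ denotes the stabiliser of a vector $v$ in $G$. From now on $(q,m)\ne(3,1)$.

\subsection{Binary trees}
Put $\Omega_j=\{0,\dots,2^j-1\}$. The permutations of $\Omega_j$ that preserve congruence modulo $2^i$ for every $i\le j$ form a Sylow $2$-subgroup $W_j$ of the symmetric group. The maps $y\mapsto2y$ and $y\mapsto2y+1$ identify $\Omega_{j+1}$ with two copies of $\Omega_j$, and then $W_{j+1}=W_j\wr C_2$. Accordingly, we write subsets of $\Omega_{j+1}$ as pairs $(Y,Y')$ of subsets of $\Omega_j$.

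Following \cite[Definition~4.1]{KR2}, let $Y_2^-=\{0\}$, $Y_2^0=\{0,1\}$, $Y_2^+=\{0,1,3\}$ and
\[
Y_{j+1}^-=(Y_j^-,Y_j^0),\qquad Y_{j+1}^0=(Y_j^-,Y_j^+),\qquad Y_{j+1}^+=(Y_j^0,Y_j^+).
\]
Identifying $-,0,+$ with $-1,0,1$, we have $|Y_j^\delta|=2^{j-1}+\delta$.

For $j\le2$ let $G_j$ be generated by the cycle $x\mapsto x+1\bmod2^j$, and for $j\ge2$ let $G_{j+1}=G_j\wr C_2$. Then $G_j$ is a transitive subgroup of $W_j$, and
\begin{equation}\label{eq:order}
|G_0|=1,\qquad |G_1|=2,\qquad |G_j|=2^{3\cdot2^{j-2}-1}\quad(j\ge2).
\end{equation}

\begin{lemma}\label{lem:G}
On the subsets of $\Omega_j$, the group $G_j$ has two regular orbits if $j=0$, one if $j=1$, and three if $j\ge2$. In the last case they are represented by $Y_j^-$, $Y_j^0$, $Y_j^+$, and $\Omega_j\setminus Y_j^\delta$ lies in the orbit of $Y_j^{-\delta}$.
\end{lemma}

\begin{proof}
The cases $j\le1$ are clear. For $j=2$, the subsets not fixed by $x\mapsto x+2$ are the four points, the four pairs $\{x,x+1\}$ and the four triples. For $j\ge2$, a pair $(Y,Y')$ has trivial stabiliser in $G_j\wr C_2$ exactly when $Y$ and $Y'$ lie in two different regular orbits of $G_j$. Its orbit is determined by the unordered pair of these orbits, so induction gives the three representatives. Finally, $\Omega_j\setminus Y_j^\delta$ has trivial stabiliser and size $2^{j-1}-\delta$.
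\end{proof}

\subsection{The Sylow subgroups and their orbits}
Let $S=\K^\times$ if $q\ge5$, and let $S=\GaL_1(9)$ if $q=3$. The group $P(k)=S\wr W_k$, acting on $V(k)=\K^{\Omega_k}$, is a Sylow $2$-subgroup of the group of all $\F_q$-linear automorphisms of $V(k)$ \cite{CF}. As in \cite{KR2}, we take $(P_m,V_m)=(P(k),V(k))$. Note that $P(k+1)=P(k)\wr C_2$ acts on $V(k+1)=V(k)\oplus V(k)$.

For $k\ge n+2$, let $v^\delta$ be the vector with entries $0$ on $Y_{k-n}^\delta\subseteq\Omega_{k-n}\subseteq\Omega_k$ and entries $1$ elsewhere. Its $P(k)$-orbit is $\cO^\delta$.

\begin{lemma}\label{lem:bound}
Let $h_k=2^{n2^k}$ and $j=\max(k-n,0)$. Every orbit of $P(k)$ on $V(k)$ has size at most $h_k|G_j|$.
\end{lemma}

\begin{proof}
All vectors in an orbit have the same number $z$ of zero coordinates. The number of vectors with $z$ zeros is
\[
\binom{2^k}{z}2^{n(2^k-z)}\le h_k\,\frac{2^{(k-n)z}}{z!},
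\]
and the inequality is strict for $z\ge2$. This settles $k\le n$. For $k=n+1$ the number is $2h_k$ if $z=1$, and is smaller otherwise. Since orbit sizes are powers of $2$, at most one orbit of $P(n+1)$ has size $2h_{n+1}$, and the others have size at most $h_{n+1}$.

An orbit of $P(k+1)$ has the form $O\times O$ or $(O\times O')\cup(O'\times O)$, where $O\ne O'$ are orbits of $P(k)$. For $k=n+1$ both forms have size at most $4h_{n+1}^2=h_{n+2}|G_2|$. For $k\ge n+2$ both have size at most $2(h_k|G_j|)^2=h_{k+1}|G_{j+1}|$, by induction.
\end{proof}

\section{Existence: proof of Theorem~\ref{thmA}}\label{sec:A}

Fix $k$, and put
\[
j=\max(k-n,0),\qquad \ell=2^{k-j}=\min(2^k,2^n),\qquad Z=\Z/\ell\Z.
\]
The \emph{blocks} of $\Omega_k$ are the sets $\{\beta+2^js:0\le s<\ell\}$ with $\beta\in\Omega_j$. They allow us to write $v\in V(k)$ as $(v_\beta)_{\beta\in\Omega_j}$ with $v_\beta\in\K^\ell$.

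\subsection{One block}
Let $\zeta$ generate $\K^\times$, and let $g$ be the permutation matrix of the $\ell$-cycle $s\mapsto s+1$. Let $L$ be the group of all $dg^i$, where $d\in\GL_\ell(\K)$ is diagonal. Define homomorphisms $\alpha,\rho\colon L\to Z$ by
\[
\alpha(dg^i)=a\ \text{ if }\det d=\zeta^a,\qquad \rho(dg^i)=i.
\]
The map $(\alpha,\rho)\colon L\to Z\times Z$ is onto. Its kernel $D$ consists of diagonal matrices and has order $2^{n\ell}/\ell$.

\begin{lemma}\label{lem:block}
Let $u\in\K^\ell$.
\begin{enumerate}[(a)]
\item If $u$ has no zero, then $(\alpha,\rho)$ maps $C_L(u)$ bijectively onto $0\times Z$.
\item If $\ell=2^n$ and $u$ has exactly one zero, then $(\alpha,\rho)$ maps $C_L(u)$ bijectively onto $Z\times0$.
\item In all other cases $C_D(u)\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $C_L(u)$ is conjugate in $L$ to the stabiliser $\langle g\rangle$ of $(1,\dots,1)$. In (b), an element of $C_L(u)$ fixes the position of the zero, so it is diagonal. Its entry at that position is arbitrary, and its other entries are $1$. In (c), either $u$ has at least two zeros, or it has one zero and $\zeta^\ell\ne1$. Take the diagonal matrix with entries $\zeta,\zeta^{-1}$ at two zeros, or with entry $\zeta^\ell$ at the one zero, and with entries $1$ elsewhere.
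\end{proof}

For $F\subseteq\Omega_j$ we say that $v$ has \emph{type} $F$ if $v_\beta$ is as in (a) for $\beta\in F$ and as in (b) for $\beta\notin F$. Every $F$ occurs as a type when $k\ge n$, and only $F=\Omega_0$ occurs when $k<n$. Case (a) covers $2^{n\ell}$ vectors $u$, and so does case (b) when $\ell=2^n$. Hence each type that occurs is shared by exactly $h_k$ vectors.

\subsection{Linking the blocks}
The rotation of a single block lies in $W_k$, and so does $\beta+2^js\mapsto\beta^r+2^js$ for $r\in G_j$. Therefore $L\wr G_j\le P(k)$. Let $M=(M_{\beta\gamma})$ be an integer matrix indexed by $\Omega_j$ which is \emph{invariant}, meaning that $M_{\beta^r\gamma^r}=M_{\beta\gamma}$ for all $r\in G_j$. Let $B$ be the subgroup of all $(t_\beta)\in L^{\Omega_j}$ with
\begin{equation}\label{eq:link}
\alpha(t_\beta)=\sum_{\gamma\in\Omega_j}M_{\beta\gamma}\,\rho(t_\gamma)\qquad\text{for all }\beta\in\Omega_j.
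\end{equation}
By invariance $G_j$ normalises $B$, and we put $T(M)=B\rtimes G_j$. We write $M_F$ for the submatrix with rows and columns in $F$, with the convention $\det M_\emptyset=1$.

\begin{proposition}\label{prop:main}
Let $T=T(M)$.
\begin{enumerate}[(a)]
\item $T$ has order $h_k|G_j|$ and is irreducible over $\F_q$.
\item A vector lies in a regular orbit of $T$ if and only if it has a type $F$ such that $\Stab_{G_j}(F)=1$ and $\det M_F$ is prime to $\ell$. Two such vectors lie in the same $T$-orbit if and only if their types lie in the same $G_j$-orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In \eqref{eq:link} the values $\rho(t_\beta)$ can be chosen freely, and they determine each $t_\beta$ modulo $D$. So $|B|=(\ell|D|)^{2^j}=h_k$, and $B$ permutes the coordinates of each block transitively. Hence $T$ is transitive on the coordinates.

For each coordinate $\omega$, the group $D^{\Omega_j}\le B$ contains a diagonal matrix $d$ with entry $\zeta^2\ne1$ at $\omega$, and we may also prescribe the entry $1$ at any one coordinate $\omega'\ne\omega$. Indeed, if $\ell\le2$ we take all other entries to be $1$. If $\ell\ge4$ we put one compensating entry $\zeta^{-2}$ in the block of $\omega$, away from $\omega$ and $\omega'$.

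Now let $U\ne0$ be an $\F_qT$-submodule, and let $0\ne v\in U$ have minimal support. If this support contained two coordinates $\omega,\omega'$, then $vd-v$ would be nonzero with smaller support. So $v$ is supported on a single coordinate $\omega$. Applying powers of $d$ gives $U\supseteq\F_q[\zeta^2]v=\K v$; here we use that $\zeta^2$ has order $4$ if $\K=\F_9$. By transitivity, $U=V(k)$.

(b) A vector without a type is fixed by a nontrivial element of $D^{\Omega_j}$, by Lemma~\ref{lem:block}(c). Let $v$ have type $F$. By Lemma~\ref{lem:block}(a) and (b), the elements $(t_\beta)\in L^{\Omega_j}$ fixing $v$ are parametrised by arbitrary values
\[
i_\beta=\rho(t_\beta)\quad(\beta\in F),\qquad a_\beta=\alpha(t_\beta)\quad(\beta\notin F),
\]
and the remaining values of $\alpha$ and $\rho$ are $0$. The equations \eqref{eq:link} with $\beta\notin F$ merely determine the $a_\beta$. Those with $\beta\in F$ say that $M_F\,(i_\gamma)_{\gamma\in F}=0$. Thus $C_B(v)$ is isomorphic to the kernel of $M_F$ on $Z^F$, which is trivial exactly when $\det M_F$ is prime to $\ell$.

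Suppose that $C_B(v)=1$. As $|B|=h_k$, the orbit $v^B$ consists of all $h_k$ vectors of type $F$. So $v^T$ consists of all vectors whose type is in the $G_j$-orbit of $F$. It has size $h_k|G_j:\Stab_{G_j}(F)|$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The identity matrix $I$ and the all-ones matrix $J$ are invariant. We apply Proposition~\ref{prop:main} and Lemma~\ref{lem:G}.

If $k<n$ or $k=n+1$, let $T=T(I)$. The determinant condition always holds. For $k<n$ there is only one type, and $G_0=1$. For $k=n+1$ the group $G_1$ has only one regular orbit on types. So $T$ has exactly one regular orbit.

If $k=n$ or $k\ge n+2$, let $T=T(I+J)$. Since
\[
\det(I+J)_F=1+|F|,
\]
the determinant condition says that $|F|$ is even. The regular orbits of $G_j$ consist of sets of sizes $0,1$ if $j=0$, and of sizes $2^{j-1}-1$, $2^{j-1}$, $2^{j-1}+1$ if $j\ge2$. In each list exactly one number is even, so again $T$ has exactly one regular orbit.

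In all cases $T$ is irreducible and its regular orbit has size $|T|=h_k|G_j|$. By Lemma~\ref{lem:bound}, this orbit is a whole orbit of $P(k)$, of the largest size. Hence $|T|=2^{x_m}$, and \eqref{eq:order} gives the formula for $x_m$. Finally, let $k\ge n+2$. The vector $v^0$ has type $\Omega_j\setminus Y_j^0$, a set of even size with trivial stabiliser. So the regular orbit of $T$ is $\cO^0$.
\end{proof}

\section{Prescribing the orbit: proof of Theorem~\ref{thmB}}\label{sec:B}

Let $k\ge n+2$, so that $j\ge2$ and $\ell=2^n$. Define $T^*(M)$ in the same way as $T(M)$, but with $\alpha$ and $\rho$ interchanged in \eqref{eq:link}.

\begin{lemma}\label{lem:dual}
Let $M$ be an invariant matrix with an odd entry in every row, and let $\Delta$ be the set of those $\delta$ for which $\det M_{Y_j^\delta}$ is odd. Then $T(M)$ and $T^*(M)$ are irreducible of order $2^{x_m}$. Their regular orbits are the $\cO^{-\delta}$ and the $\cO^\delta$, respectively, with $\delta\in\Delta$.
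\end{lemma}

\begin{proof}
The vector $v^\delta$ has type $\Omega_j\setminus Y_j^\delta$, which is $G_j$-conjugate to $Y_j^{-\delta}$. Moreover, $\det M_F$ depends only on the orbit of $F$. So the assertion on $T(M)$ follows from Proposition~\ref{prop:main} and Lemmas~\ref{lem:G} and~\ref{lem:bound}.

The proof of Proposition~\ref{prop:main} applies to $T^*(M)$ with two changes. In (a) it is now the values $\alpha(t_\gamma)$ that are free. As row $\beta$ of $M$ has an odd entry, $\rho(t_\beta)$ still takes every value, so the group is still transitive on the coordinates. In (b) the roles of $F$ and its complement are exchanged, so $C_B(v)$ is isomorphic to the kernel of $M_{\Omega_j\setminus F}$. For $v=v^\delta$ this matrix is $M_{Y_j^\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Theorem~\ref{thmA} covers $\delta=0$. By Lemma~\ref{lem:dual}, it is enough to find a matrix $M$ as in that lemma with $\Delta=\{+\}$ or $\Delta=\{-\}$.

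Let $E_2$ be the sum of $I$ and the permutation matrix of $x\mapsto x+1$ on $\Omega_2$. Let $E_{j+1}=E_j\oplus E_j$, with one summand on each copy of $\Omega_j$. Then $M=E_j+J$ is invariant and has $2^j-2$ odd entries in each row.

We now compute modulo $2$. Let $X_j^\delta$ be the submatrix of $E_j$ with rows and columns in $Y_j^\delta$. Ordering $Y_2^+$ as $3,0,1$, we see that $X_2^-$, $X_2^0$, $X_2^+$ are unipotent Jordan blocks of sizes $1,2,3$. Their inverses have $1$, $3$ and $6$ nonzero entries. Every $X_j^\delta$ is a direct sum of these blocks, and so has determinant $1$. Let $s_j^\delta\in\F_2$ be the sum of the entries of its inverse. Then
\[
(s_2^-,s_2^0,s_2^+)=(1,1,0),\qquad (s_{j+1}^-,s_{j+1}^0,s_{j+1}^+)=(s_j^-+s_j^0,\ s_j^-+s_j^+,\ s_j^0+s_j^+).
\]
So the triple is $(1,1,0)$ for even $j$ and $(0,1,1)$ for odd $j$. The formula $\det(X+uu^{\mathsf T})=(1+u^{\mathsf T}X^{-1}u)\det X$, with $u$ the all-ones column, gives $\det M_{Y_j^\delta}=1+s_j^\delta$. Hence $\Delta=\{+\}$ for even $j$, and $\Delta=\{-\}$ for odd $j$.
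\end{proof}

\section{An open problem}\label{sec:open}

For $k\ge n$ the regular orbits of $T(M)$ depend only on $M$ modulo $2$, whereas the group itself depends on $M$ modulo $2^n$. An answer to the following question would bear on the classification problem in \cite[Question~9.4]{KR2}.

\begin{question}
Which of the groups $T(M)$ and $T^*(M)$ are conjugate in $\GL(V_m)$?
\end{question}

\end{document}
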